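\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lap}{\lessapprox}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Chern-Simons-Higgs down to the scaling exponent]{Local well-posedness of the Chern-Simons-Higgs equations in the full subcritical range}
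\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chern-Simons-Higgs system on $\R^{1+2}$ is shown to be locally well posed for large data in $H^s\times H^{s-1}$ whenever $1/2<s<1$, in both the Lorenz and the Coulomb gauge. Earlier results required $s>3/4$. The exponent $1/2$ is the one given by scaling, and for the self-dual potential there is norm inflation below it. The proof rests on a quadrilinear null form whose symbol is a Jacobian determinant, and on a decomposition of the Lorenz potential that replaces its Sobolev regularity.
\end{abstract}

\maketitle

\section{Introduction}

In the abelian Chern-Simons-Higgs model of Hong, Kim and Pac \cite{HKP} and Jackiw and Weinberg \cite{JW}, a complex scalar field $\phi$ on $\R^{1+2}$ is coupled to a real potential $A_\mu$ whose curvature is determined pointwise by the current of $\phi$. With the coupling constant normalized to one, the field equations are
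\begin{equation}\label{CSH}
 F_{\mu\nu}=\epsilon_{\mu\nu\rho}J^\rho,\qquad D_\mu D^\mu\phi=-\phi V'(\abs\phi^2),\qquad J^\rho=2\im(\overline\phi D^\rho\phi).
\end{equation}
The metric has signature $(+,-,-)$, $D_\mu=\partial_\mu-iA_\mu$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, and $\epsilon$ is alternating with $\epsilon^{012}=1$. We take
$$
 V(r)=\alpha_1r+\alpha_2r^2+\alpha_3r^3\qquad(\alpha_i\in\R),
$$
which covers the self-dual potential $r(1-r)^2$ as well as $V=0$.

The system is invariant under the gauge transformations $(A,\phi)\to(A+\partial\chi,e^{i\chi}\phi)$. It is also invariant under the scaling
\begin{equation}\label{Scaling}
 \phi\to\lambda^{1/2}\phi(\lambda t,\lambda x),\quad A\to\lambda A(\lambda t,\lambda x),\quad V\to V_\lambda=\lambda^2\alpha_1r+\lambda\alpha_2r^2+\alpha_3r^3.
\end{equation}
For data $(\phi,D_0\phi)(0)$ in $\cH^s=H^s\times H^{s-1}$ the critical exponent is therefore $s=1/2$, while the conserved energy corresponds to $s=1$.

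How close to $1/2$ one can get has been the theme of a long series of papers. After the work of Chae and Choe \cite{CC} on $H^2$ data, and of Huh \cite{H}, Bournaveas \cite{B} and others on rougher data, Selberg and Tesfahun \cite{ST} proved global well-posedness at the energy level and local well-posedness for $s>7/8$, in Lorenz gauge. Huh and Oh \cite{HO} lowered the local result to $s>3/4$, and Oh \cite{O} reached the same exponent in Coulomb gauge. To our knowledge this is the best result in Sobolev spaces, and it is a quarter of a derivative above scaling. Pecher \cite{P} approached scaling in the Fourier-Lebesgue spaces $\widehat H^{s,r}$, but only as $r\to1$. For the non-abelian model, Cho and Hong \cite{CH} also obtained $s>3/4$, and they showed that the Lorenz gauge flow is not $C^2$ if the potential is measured in $H^\sigma$ with $\sigma<1/4$.

Here we prove local well-posedness of \eqref{CSH} for all $1/2<s<1$, and we check that it fails for $0<s<1/2$ when $\alpha_3>0$. The endpoint $s=1/2$ is not treated.

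We work in Lorenz gauge, but unlike \cite{ST,HO} we do not propagate the $H^{s-1/2}$ norm of $A$. There are two main observations. First, if the equation for $A$ is substituted into $A^\mu\partial_\mu\phi$, then the resulting quadrilinear estimate reduces to an integral of the form
$$
 \int\frac{\abs{\det(k,k-a,k-a')}}{\abs{k^2}\,\abs{(k-a)^2}\,\abs{(k-a')^2}}\,dk,
$$
where the squares are Minkowski squares. The numerator is a multiple of the Jacobian of the three quantities in the denominator, so the integral diverges only logarithmically. This handles the cubic term, but not $A^\mu A_\mu\phi$, nor the term $A\abs\phi^2$ in the current, which makes $A$ an infinite series in $\phi$. The second observation is that the Lorenz potential is a sum of terms $\partial\gamma_1$ and $\gamma_2\partial\gamma_1$, where the $\gamma_i$ are multipliers of the critical solution space, and of a remainder $z$ with $z\phi\in L^2_{t,x}$. This structure is reproduced by the iteration and controls all the remaining terms.

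Several ideas are borrowed. Exposing a higher order null form by substituting one equation into another goes back to Machedon and Sterbenz \cite{MS} and D'Ancona, Foschi and Selberg \cite{DFS}. Our treatment of $\gamma_2\partial\gamma_1$ uses the identity for the null form $Q_0$ which underlies the wave map results of Klainerman and Machedon \cite{KM} and Klainerman and Selberg \cite{KS}. Logarithmic forms with a determinant in the numerator are familiar from loop integrands in Chern-Simons-matter theories; see \cite{HKLZ}.

Except in Theorem \ref{Thm3}, we fix
$$
 s=\tfrac12+\delta,\qquad 0<\delta<\tfrac12,
$$
and constants may depend on $s$ and $V$. We write $\ang\cdot=(1+\abs\cdot^2)^{1/2}$ and $\phi[t]=(\phi,\partial_t\phi)(t)$. We use the product law $H^{r_1}\cdot H^{r_2}\subset H^{-r_0}$ on $\R^2$, valid if $r_0+r_1+r_2>1$ and $r_i+r_j\ge0$ for $i\ne j$.

\section{Main results}

Since $A$ has no degrees of freedom of its own, the data are a pair $(\phi_0,\phi_1)$. As in \cite{ST}, we remove the gauge freedom left by the Lorenz condition $\partial^\mu A_\mu=0$ by prescribing
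\begin{equation}\label{Data}
 \phi[0]=(\phi_0,\phi_1),\qquad A_0(0)=0,\qquad (A_1,A_2)(0)=\Delta^{-1}(-\partial_2,\partial_1)J_0(0),
\end{equation}
where $J_0(0)=2\im(\overline{\phi_0}\phi_1)$. At fixed time the potential is measured in the space $\cM$ with norm
$$
 \norm f_{\cM}=\sup_{\norm g_{H^s}\le1}\norm{fg}_{H^{s-1}}+\norm f_{B^{\delta/2-1}_{\infty,\infty}}.
$$
Thus $A(t)\in\cM$ and $\phi[t]\in\cH^s$ imply $D_\mu\phi(t)\in H^{s-1}$.

\begin{theorem}\label{Thm1}
Let $1/2<s<1$. For every $R>0$ there is $T>0$ with the following property. If $(\phi_0,\phi_1)\in C_c^\infty$ has $\cH^s$ norm less than $R$, then \eqref{CSH}, \eqref{Data} has a smooth solution in Lorenz gauge on $[-T,T]\times\R^2$. Any two such solutions satisfy
$$
 \sup_{\abs t\le T}\Bigl(\norm{\phi[t]-\phi'[t]}_{\cH^s}+\norm{A(t)-A'(t)}_{\cM}\Bigr)\le C(R)\norm{\phi[0]-\phi'[0]}_{\cH^s}.
$$
Hence the solution map has a unique continuous extension to the ball of radius $R$ in $\cH^s$, with values in $C([-T,T];\cH^s\times\cM)$, and this extension is Lipschitz.
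\end{theorem}

The estimates of Section \ref{LWP} also show that each of the terms $J$, $A^\mu\partial_\mu\phi$, $A^\mu A_\mu\phi$ and $\phi V'(\abs\phi^2)$ converges as a distribution when smooth data converge in $\cH^s$. With the products so defined, the extension solves \eqref{CSH}.

Before proving Theorem \ref{Thm1} we transfer it to the Coulomb gauge, where
\begin{equation}\label{Coulomb}
 A_0=-\Delta^{-1}(\partial_1J^2-\partial_2J^1),\qquad (A_1,A_2)=\Delta^{-1}(-\partial_2,\partial_1)J_0.
\end{equation}

\begin{lemma}\label{EllipticLemma}
If $\norm f_{H^s},\norm g_{H^{s-1}}\le1$, then
\begin{equation}\label{Elliptic}
 \abs\xi^{-1}\bigl(\abs{\widehat f}*\abs{\widehat g}\bigr)\lesssim\abs{\widehat f}*\bigl(\ang\cdot^{-1}\abs{\widehat g}\bigr)+\abs\xi^{-1}\ang\xi^{-2\delta},
\end{equation}
and $\norm{\Delta^{-1}\nabla(fg)}_{\cM}\lesssim1$.
\end{lemma}

\begin{proof}
Let $\xi'$ be the frequency of $g$. The region $\ang{\xi'}\le4\abs\xi$ gives the first term. Elsewhere $\ang{\xi-\xi'}\sim\ang{\xi'}\gtrsim\ang\xi$, and Cauchy-Schwarz gives the second. By the product law, the right side of \eqref{Elliptic} is the Fourier transform of an $H^\delta$ function plus a compactly supported $L^1$ function. Both parts give elements of $\cM$, the first by the product law and Bernstein's inequality.
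\end{proof}

\begin{lemma}\label{GaugeLemma}
Multiplication by $\chi$ is bounded on $H^s$ and on $H^{s-1}$, with norm $\lesssim\norm\chi_{\cM}+\norm{\nabla\chi}_{\cM}$.
\end{lemma}

\begin{proof}
Normalize the right side to one. Then $\chi\in B^{\delta/2}_{\infty,\infty}\subset L^\infty$. Let $m_r$ be the multiplier norm on $H^r$; after mollifying $\chi$ we may assume it is finite. By duality and interpolation with $L^2$, $m_{s-1}=m_{1-s}\lesssim m_s^{(1-s)/s}$. The Leibniz rule gives $m_s\lesssim1+m_{s-1}$. Since $(1-s)/s<1$, it follows that $m_s\lesssim1$.
\end{proof}

\begin{theorem}\label{Thm2}
Theorem \ref{Thm1} also holds in the Coulomb gauge \eqref{Coulomb}, with $(\phi,D_0\phi)(t)$ in place of $\phi[t]$ and initial condition $(\phi,D_0\phi)(0)=(\phi_0,\phi_1)$.
\end{theorem}

\begin{proof}
Let $(A,\phi)$ be a smooth solution from Theorem \ref{Thm1}. Its current is conserved and compactly supported in $x$. Define $A^C$ by \eqref{Coulomb}. Then $A^C$ has the same curvature as $A$, and $A^C_j(0)=A_j(0)$ for $j=1,2$. Hence $A^C=A+\partial\chi$ with $\chi=\int_0^t(A_0^C-A_0)\,dt'$. By Theorem \ref{Thm1} and Lemma \ref{EllipticLemma}, the functions $A^C$, $\chi$ and $\nabla\chi$ are Lipschitz functions of the data with values in $C([-T,T];\cM)$. By Lemma \ref{GaugeLemma} and the exponential series, $e^{i\chi}$ is a Lipschitz function of the data with values in the Banach algebra of multipliers of both $H^s$ and $H^{s-1}$. In Coulomb gauge the unknowns are $e^{i\chi}(\phi,D_0\phi)$, and the result follows.
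\end{proof}

The range of $s$ is sharp up to the endpoint. Real fields carry no current, so this follows from the small dispersion argument of Christ, Colliander and Tao \cite{CCT}, which we recall.

\begin{theorem}\label{Thm3}
Let $0<s<1/2$ and $\alpha_3>0$. For every $\varepsilon>0$ there are $0<t<\varepsilon$ and a smooth solution of \eqref{CSH} on $[0,t]\times\R^2$, with $A=0$ and $C_c^\infty$ data, such that $\norm{\phi[0]}_{\cH^s}\lesssim\varepsilon$ and $\norm{\phi(t)}_{H^s}\ge1/\varepsilon$.
\end{theorem}

\begin{proof}
Take $A=0$ and $\phi=\lambda^{-1/2}u(t/\lambda,\nu x/\lambda)$, where $u$ is real and solves
$$
 u_{tt}-\nu^2\Delta u+uV_\lambda'(u^2)=0,\qquad u[0]=(u_0,0).
$$
Here $0\ne u_0\in C_c^\infty$, and $\nabla u_0\ne0$ a.e.\ on $\{u_0\neq0\}$. The operator $\sin(t\nu\abs\nabla)/(\nu\abs\nabla)$ has norm at most $t$ on the algebra $H^2$. So by Gr\"onwall's inequality, as $\lambda,\nu\to0$ the solution exists on any given time interval and converges there in $H^2$ to $U=u_0\Phi(u_0^2t)$, where $\Phi''+3\alpha_3\Phi^5=0$, $\Phi(0)=1$, $\Phi'(0)=0$. Since $\Phi$ is periodic with mean zero, the Riemann-Lebesgue lemma shows that $U(t)\to0$ weakly but not strongly in $L^2$ as $t\to\infty$. By Rellich's theorem $\norm{U(t)}_{\dot H^s}\to\infty$.

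Fix $t_0$ with $\norm{U(t_0)}_{\dot H^s}>\varepsilon^{-2}$, and let $\nu\to0$ with $\lambda^{1/2-s}=\varepsilon\nu^{1-s}$. Then $\lambda/\nu\to0$, $\norm{\phi(\lambda t)}_{\dot H^s}=\varepsilon\norm{u(t)}_{\dot H^s}$ and $\norm{\phi(0)}_{L^2}=\varepsilon(\lambda/\nu)^s\norm{u_0}_{L^2}$. The claim holds at time $\lambda t_0$.
\end{proof}

We turn to Theorem \ref{Thm1}. Write $(\curl B)^\rho=\epsilon^{\mu\nu\rho}\partial_\mu B_\nu$. The first equation in \eqref{CSH} is $\curl A=J$, and $\curl\curl B=\partial(\partial^\mu B_\mu)-\square B$. We look for $A$ in the form $A=-\curl B$, which makes the Lorenz condition automatic (compare \cite[Lemma 2.1]{HO}), and solve
\begin{equation}\label{Waves}
\begin{gathered}
 \square B=2\im(\overline\phi\,\partial\phi)-2A\abs\phi^2,\qquad A=-\curl B,\\
 \square\phi=2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi-\phi V'(\abs\phi^2),\\
 B[0]=(0,b),\qquad\phi[0]=(\phi_0,\phi_1).
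\end{gathered}
\end{equation}
This is a semilinear wave system, so smooth solutions are unique in domains of dependence. Suppose that
\begin{equation}\label{bData}
 b_0=0,\qquad b_j=\Delta^{-1}\partial_jJ_0(0).
\end{equation}
Then \eqref{Data} holds. The equation for $\phi$ gives $\partial^\mu J_\mu=0$, so $\partial^\mu B_\mu$ is a free wave, and its data vanish by \eqref{bData}. Hence $\curl A=\square B=J$, and \eqref{CSH} holds.

For $1/2<s_1<s$, let $\cD$ be the Banach space with norm
$$
 \norm b_{\cD}=\inf\Bigl\{\sum_i\norm{\ang\xi^{s_1}f_i}_{L^2}\norm{\ang\xi^{s_1}g_i}_{L^2}:\ \abs{\widehat b}\le\sum_if_i*g_i,\ \ f_i,g_i\ge0\Bigr\}.
$$
The next result does not assume \eqref{bData}.

\begin{theorem}\label{Thm4}
There are $s_1\in(1/2,s)$ and $\varepsilon_0>0$, depending only on $s$ and $\alpha_3$, such that the following holds. If $b,\phi_0,\phi_1\in C_c^\infty$, $b$ is real, and
$$
 \abs{\alpha_1}+\abs{\alpha_2}+\norm b_{\cD}+\norm{\phi[0]}_{\cH^s}<\varepsilon_0,
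$$
then \eqref{Waves} has a smooth solution for $\abs t<1$. Two such solutions satisfy
\begin{align*}
 \norm{A(t)-A'(t)}_{\cM}&\lesssim\norm{\phi[0]-\phi'[0]}_{\cH^s}+\norm{b-b'}_{\cD},\\
 \norm{\phi[t]-\phi'[t]}_{\cH^s}&\lesssim\norm{\phi[0]-\phi'[0]}_{\cH^s}+\norm{\phi[0]}_{\cH^s}\norm{b-b'}_{\cD}.
\end{align*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Define $b$ by \eqref{bData}, and rescale by \eqref{Scaling} with $\lambda\le1$, so that $b$ becomes $b^\lambda=\lambda b(\lambda\,\cdot)$. Let $\theta_j$, $j\in\mathbb Z^2$, be the translates of a real test function equal to one on $\abs x\le4$. Since $s<1$ and $\ang{\lambda\xi}\ge\lambda\ang\xi$, the rescaled data satisfy $\norm{\theta_j\phi^\lambda[0]}_{\cH^s}\lesssim\lambda^\delta R$.

The last term in \eqref{Elliptic} is $\lesssim f*f$ with $f=\abs\xi^{-3/2}\ang\xi^{-\delta}$. Hence $\abs{\widehat b}\le f_1*g_1+f_2*g_2$, where all four functions have norm $\lesssim R$ in $L^2(\abs\xi^{2s_1}d\xi)$. Rescaling multiplies each of these norms by $\lambda^{s_1-1/2}$. With $\varrho=\ang\xi^{-10}$ we have $\abs{\widehat{\theta_j}}\lesssim\varrho*\varrho$, and $\norm{\ang\xi^{s_1}(\varrho*f)}_{L^2}\lesssim\norm{\abs\xi^{s_1}f}_{L^2}$ because $s_1<1$. Therefore $\norm{\theta_jb^\lambda}_{\cD}\lesssim\lambda^{2s_1-1}R^2$. By bilinearity, $\theta_jb^\lambda\in\cD$ is a Lipschitz function of the data, uniformly in $j$.

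For $\lambda=\lambda(R)$ small, Theorem \ref{Thm4} applies to each of the localized data $\theta_j(b^\lambda,\phi^\lambda[0])$. The solutions agree on the overlaps of the cylinders $\abs t<1$, $\abs{x-j}<3$, and so they define a smooth solution on $\abs t<1$. To estimate it, take a smooth partition of unity by translates $\vartheta_j$ supported in $\abs{x-j}<1$, and use
$$
 \Bigl\lVert\sum_j\vartheta_jg_j\Bigr\rVert_{H^r}^2\lesssim\sum_j\norm{g_j}_{H^r}^2,\qquad\sum_j\norm{\theta_jg}_{H^r}^2\lesssim\norm g_{H^r}^2.
$$
These inequalities, and the locality of the Besov norm, also give $\norm{\sum\vartheta_jg_j}_{\cM}\lesssim\sup\norm{g_j}_{\cM}$. We take the supremum over $j$ in the first estimate of Theorem \ref{Thm4} and the $\ell^2$ sum in the second. Undoing the scaling gives the theorem with $T=\lambda/2$.
\end{proof}

The rest of the paper is the proof of Theorem \ref{Thm4}. Section \ref{Critical} contains the multilinear estimates at $s=1/2$, with an arbitrarily small loss. In Section \ref{LWP} we absorb the loss using $\delta>0$.

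\section{Estimates at the critical regularity}\label{Critical}

In this section all functions are functions of the space-time frequency, so products become convolutions. For $p=(\tau,\xi)$ and $q$ in $\R^{1+2}$, let $\abs p$ be the Euclidean norm, $p\cdot q$ the Minkowski product, $p^2=p\cdot p$, and $e_0=(1,0,0)$. Define $p\times q$ by $(p\times q)\cdot r=\det(p,q,r)$. Then
\begin{equation}\label{Cross}
 \abs{p\times q}=\abs p\dist(q,\R p),\qquad p\times(p\times q)=(p\cdot q)p-p^2q.
\end{equation}
Set $\cC=\{\abs\tau\le2\abs\xi\}$ and
$$
 d(p)=\ang{\abs\tau-\abs\xi},\qquad w(p)=\bigl(\abs{p^2}+\ang p\bigr)^{1/2}\sim\ang p^{1/2}d(p)^{1/2}.
$$
Outside $\cC$ we have $w\sim d\sim\ang p$. We use the norms
$$
 \norm u_X=\norm{wu}_{L^2},\qquad\norm u_Z=\norm{u^\flat}_{L^2_\xi},\quad\text{where }u^\flat(\xi)=\int\abs{u(\tau,\xi)}\,d\tau.
$$

Unless otherwise stated, all frequencies are bounded by a fixed power of a parameter $\Lambda\ge2$, and $a\lap b$ means $a\le C_\varepsilon\Lambda^\varepsilon b$ for every $\varepsilon>0$. Since $\int d^{-1}d\tau\lap1$,
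\begin{equation}\label{Basic}
 \norm{\ang p^{1/2}u}_Z\lap\norm u_X,\qquad\norm{\mathcal F^{-1}u}_{L^6}\lap\norm u_X.
\end{equation}
The second bound follows by foliating by translates of the cone and applying the Strichartz estimate $\norm{e^{\pm it\abs\nabla}f}_{L^6(\R^{1+2})}\lesssim\norm f_{\dot H^{1/2}}$ \cite{S}.

\subsection{Logarithmic integrals and multipliers}

A \emph{slab of width} $\nu\ge1$ is a set $S=\{\abs{e\cdot k}\le\nu\}$, where $e$ is a unit vector with zero time component.

\begin{lemma}\label{LogLemma}
Let $a,a',r\in\R^{1+2}$ and $y,y'\in\R^2$ have norm at most $\Lambda$, and let $S$ be a slab of width $\nu$. With integration over $k=(\tau,\xi)$, $\abs k\le\Lambda$,
\begin{gather}
 \label{Log1}
 \int\frac{\abs{\det(k,k-a,k-a')}\,dk}{w(k)^2w(k-a)^2w(k-a')^2}\lap1,\\
 \label{Log2}
 \int\frac{\abs{k\times(k-a)}\,dk}{w(k)^2w(k-a)^2\ang{\xi-y}}\lap1,\qquad\int\frac{\ang k\,dk}{w(k)^2\ang{\xi-y}\ang{\xi-y'}}\lap1,\\
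 \label{Log3}
 \int_S\frac{dk}{w(k)^2w(r-k)^2}\lap\frac{\nu}{w(r)^2}.
\end{gather}
\end{lemma}

\begin{proof}
The map $k\mapsto x=(k^2,(k-a)^2,(k-a')^2)$ has Jacobian $\pm8\det(k,k-a,k-a')$. It is at most two-to-one on its regular set, since a fibre through a regular point is cut out on a line by a nontrivial equation of degree at most two. So the integral in \eqref{Log1} is $\lesssim\int_{\abs x\lesssim\Lambda^2}\prod\ang{x_i}^{-1}dx\lap1$.

For the first integral in \eqref{Log2}, let $n=k\times(k-a)$. The components $n_j$, $j=1,2$, are treated in the same way using the map $(k^2,(k-a)^2,\xi_j-y_j)$. Since $n\cdot k=n\cdot(k-a)=0$, we have $\abs{n_0}\lesssim\abs{n_1}+\abs{n_2}$ unless both $k$ and $k-a$ lie in $\{\abs\tau\le\abs\xi/2\}$. In that case the integrand is $\lesssim(\ang k^{-2}+\ang{k-a}^{-2})\ang{\xi-y}^{-1}$, and we integrate first in $\tau$. The second integral in \eqref{Log2} is also estimated by integrating first in $\tau$.

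In \eqref{Log3}, moving $r$ by $O(1)$ in the time direction changes both sides by bounded factors. We may therefore assume that $\abs{r^2}\sim w(r)^2$ and that the time component of $r$ has modulus at least one, so $\abs{e\times r}\ge1$. The map $k\mapsto x=(e\cdot k,k^2,(r-k)^2)$ is at most two-to-one on its regular set, and has Jacobian $\pm4D$, where $D=\det(e,k,r)$. Now $D^2$ is the Gram determinant of $e,k,r$, and $2k\cdot r=r^2+x_2-x_3$. Expanding the determinant gives $D^2=Q(x)$, where $Q$ is a polynomial of degree at most two with $Q(0)=(r^2)^2/4$.

The inequality of Brudnyi and Ganzburg \cite{BG} states that
$$
 \sup_{\mathcal B}\abs Q\le\bigl(4m\abs{\mathcal B}/\abs E\bigr)^{\deg Q}\sup_E\abs Q
$$
for a convex body $\mathcal B\subset\R^m$ and measurable $E\subset\mathcal B$. Apply it to the box $\mathcal B=\{\abs{x_1}\le\nu,\ \abs{x_2}\le L_2,\ \abs{x_3}\le L_3\}$, with $L_2,L_3\ge1$ dyadic. It shows that $\{x\in\mathcal B:\abs{Q(x)}\lesssim t^2Q(0)\}$ has measure $\lesssim t\abs{\mathcal B}$. Hence, for each dyadic $t\le1$, the set of $k$ with $x(k)\in\mathcal B$ and $\abs D\sim t\abs{r^2}$ has measure $\lesssim\nu L_2L_3/\abs{r^2}$. The same bound holds for $\abs D\ge\abs{r^2}$. Where $\ang{x_2}\sim L_2$ and $\ang{x_3}\sim L_3$, the integrand is $\lesssim(L_2L_3)^{-1}$. Summing over $L_2,L_3,t$ gives \eqref{Log3} on the set $\abs D\ge\Lambda^{-10}$. The remaining set has measure $\lesssim\Lambda^{-8}$, because $D$ is linear in $k$ with gradient of length at least one.
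\end{proof}

A \emph{$\Gamma$-atom} is a function $\gamma$ supported in a slab of some width $\nu$, with $\norm\gamma_X\le\nu^{-1/2}$. Here and below, the norm associated with a family of atoms is the infimum of $\sum\abs{\lambda_i}$ over all representations $\sum\lambda_i\gamma_i$ by atoms. The norm dual to $\Gamma$ under the pairing $\int w^2g\gamma$ is
$$
 \norm g_{\Gamma'}=\sup_S\nu^{-1/2}\norm{1_Sg}_X.
$$
Both norms depend only on the modulus of the function, and are monotone in it.

\begin{lemma}\label{MultLemma}
We have
\begin{gather}
 \label{M1}\norm{\gamma*u}_X\lap\norm\gamma_\Gamma\norm u_X,\\
 \label{M2}\norm{w^{-2}((w^2u)*v)}_{\Gamma'}\lap\norm u_X\norm v_X,\\
 \label{M3}\norm{g*u}_{L^2}\lap\norm g_{\Gamma'}\norm u_X,\qquad\norm g_Z\lap\norm g_{\Gamma'},\\
 \label{M4}\norm{w^{-2}(W*u)}_\Gamma+K^{-1/3}\norm{1_{\abs k\le K}d^{-1}(W*u)}_Z\lap\norm W_{L^2}\norm u_X.
\end{gather}
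\end{lemma}

\begin{proof}
Cauchy-Schwarz and \eqref{Log3} give \eqref{M1}, and \eqref{M2} is its dual.

For \eqref{M3}, set $\nu(k,p)=1+\dist(k,\R p)$. For fixed $p\neq0$ the set $\{\nu(k,p)\le\nu\}$ lies in a slab of width $\nu$, so
$$
 \int\frac{\abs{g(k)}^2w(k)^2}{\nu(k,p)}\,dk\lap\norm g_{\Gamma'}^2.
$$
By Cauchy-Schwarz it therefore suffices to show, with $p=r-k$ and $r$ fixed, that
$$
 \int\frac{1+\abs{k\times p}/\abs p}{w(k)^2w(p)^2}\,dk\lap1.
$$
The term $1$ contributes at most $\int w^{-4}\lap1$. The other term is bounded by \eqref{Log2} on $\abs p\ge1$, and trivially on $\abs p\le1$. The second part of \eqref{M3} follows from \eqref{Basic}, since the shell $\ang k\sim L$ lies in a slab of width $\sim L$.

The first bound in \eqref{M4} is dual to \eqref{M3}. For the second, H\"older's inequality in $\tau$ and $\xi$ bounds the $Z$ norm by $CK^{1/3}\norm{W*u}_{L^3}$. By Hausdorff-Young, $\norm{W*u}_{L^3}\lesssim\norm W_{L^2}\norm{\mathcal F^{-1}u}_{L^6}$.
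\end{proof}

\subsection{Currents}

Let $\cJ$ be the space of vector-valued functions generated by the following atoms, on which we place no frequency restriction. A \emph{wave atom} has the form
$$
 J(k)=\int_{p+q=k}m(p,q)\,(p-q)\,u(p)v(q)\,dp,
$$
where $m$ is scalar, $\abs m\le1$, and $u,v\ge0$ have $X$ norm at most one. A \emph{static atom} is any $J$ with
$$
 \abs{J(\tau,\xi)}\le(f*g)(\xi),\qquad f,g\ge0,\quad\norm{\ang\xi^{1/2}f}_{L^2},\norm{\ang\xi^{1/2}g}_{L^2}\le1.
$$
Note that $\norm{f*g}_{L^2}\lesssim1$, since $H^{1/2}\subset L^4$. All atoms satisfy $\abs{J(k)}\lesssim\ang k^{1/2}$, because $\abs{p-q}^2\lesssim\ang k\ang p\ang q$. Set
$$
 \ang{A,J}=\int A(k)\cdot J(-k)\,dk,\qquad\norm A_*=\sup_{\norm J_{\cJ}\le1}\abs{\ang{A,J}}.
$$
Taking $f=g=N^{-3/2}1_{\abs\xi\le2N}$ with $N\ge1$, we see that any function bounded by $N^{-1}1_{\abs\xi\le N}$ is a bounded multiple of a static atom. In particular,
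\begin{equation}\label{L1}
 \norm{1_{\abs\xi\le N}A}_{L^1}\lesssim N\norm A_*.
\end{equation}

The next lemma ensures that our losses depend only on the frequency of a current, and not on the frequencies of the waves producing it.

\begin{lemma}\label{ReductionLemma}
Let $K\ge2$. On $\abs k\le K$, every atom equals a sum $\sum\lambda_iJ_i$ with $\sum\abs{\lambda_i}\lesssim1$, where the $J_i$ are atoms whose functions $u,v$ or $f,g$ are supported in the ball of radius $C_1K^2$. Here $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
As just noted, errors which are $O(K^{-1})$ pointwise are acceptable. For a static atom, the part of $f$ on $\abs\xi>2K$ gives such an error.

For a wave atom let $N_0=C_0K^2$ with $C_0$ large. We need only consider $\abs p>2N_0$. Where $d(p)\ge10K$ we have $w(p)w(q)\gtrsim K\abs{p-q}$, which gives an acceptable error. Partition the remaining region by cubes $Q$ of side $K$. For each cube choose a null vector $p_Q$ with $p=p_Q+O(K)$ on $Q$. Let $u_Q=1_Qu$, and let $v_Q$ be the restriction of $v$ to the $K$-neighbourhood of $-Q$. Put $\lambda=N_0/\abs{p_Q}\le1$ and
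$$
 p'=p-(1-\lambda)p_Q,\qquad q'=q+(1-\lambda)p_Q.
$$
Then $p'+q'=k$ and $\abs{p'}\sim\abs{q'}\sim N_0$. Moreover,
$$
 w(p')^2\sim\lambda\bigl(\abs{p_Q}+\abs{p_Q\cdot(p-p_Q)}\bigr)\sim\lambda w(p)^2,
$$
and likewise for $q'$. So $u'(p')=\lambda^{-1/2}u_Q(p)$ and $v'(q')=\lambda^{-1/2}v_Q(q)$ have $X$ norms comparable to those of $u_Q$ and $v_Q$. Finally $p-q=\lambda^{-1}(p'-q')+O(K/\lambda)$. The main term gives a wave atom with coefficient $\lesssim\norm{u_Q}_X\norm{v_Q}_X$. The error contributes $O(K/N_0)\norm{u_Q}_X\norm{v_Q}_X$ pointwise. We sum over $Q$ by Cauchy-Schwarz.
\end{proof}

To handle sharp cutoffs in time, let $\h$ be the measure on the line $\{\sigma e_0\}$ consisting of a unit mass at $\sigma=0$ and the density $\ang\sigma^{-1}$ on $\abs\sigma\lesssim\Lambda$. Its mass is $\lap1$. Let $\cT$ be the set of all $\psi$ with $\abs\psi\le\h*v$ for some $v\ge0$, $\norm v_X\le1$.

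\begin{lemma}\label{CutoffLemma}
Let $u,v\ge0$ have $X$ norm at most one, and let
$$
 J(k)=\iint_{p+q+\sigma e_0=k}\bigl[m(p,q,\sigma)(p-q)+O(\abs\sigma)\bigr]u(p)v(q)\,dp\,d\h(\sigma),\qquad\abs m\le1.
$$
Then $\norm J_{\cJ}\lap1$.
\end{lemma}

\begin{proof}
The point mass gives a wave atom. In the rest, any part of the bracket which is $O(\ang\sigma)$ contributes $O(u^\flat*v^\flat)$, a multiple of a static atom by \eqref{Basic}. By symmetry we may thus assume $\abs p\ge\ang\sigma$, and we may replace $p-q$ by $(p+\sigma e_0)-q$. This gives a multiple of a wave atom built from $v$ and
$$
 U(p')=\int u(p'-\sigma e_0)1_{\ang\sigma\le\abs{p'-\sigma e_0}}\frac{d\sigma}{\ang\sigma}.
$$
Since $w(p+\sigma e_0)\lesssim w(p)+\ang p^{1/2}\ang\sigma^{1/2}$ here, Young's inequality in $\tau$ gives $\norm U_X\lap\norm u_X+\norm{\ang p^{1/2}u}_Z\lap1$.
\end{proof}

\subsection{Potentials}

An \emph{$\Omega_K$-atom} is a function supported in $\abs k\le K$ of one of the forms
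$$
 \omega(k)=m(k)\,k\,\gamma_1(k),\qquad\omega(k)=\int_{p_1+p_2=k}m(p_1,p_2)\,p_1\,\gamma_1(p_1)\gamma_2(p_2)\,dp_1.
$$
Here $m$ is scalar, $\abs m\le1$, the $\gamma_i\ge0$ are $\Gamma$-atoms supported in the ball of radius $C_1K^2$, and $\gamma_1$ is supported in $\cC$. These are the terms $\partial\gamma_1$ and $\gamma_2\partial\gamma_1$ of the introduction.

For $z$ supported in $\abs k\le K$ set
$$
 \norm z_{\cR}=\sup_{\norm u_X\le1}\norm{\abs z*u}_{L^2}.
$$
Up to a constant, it suffices to take the supremum over $u$ supported in $\abs p\le K^3$. Indeed, testing with the indicator of the unit ball bounds $K^{-3/2}\norm z_{L^1}$, and $\norm{1_{\abs p\ge K^3}u}_{L^2}\le K^{-3/2}\norm u_X$.

Let $\cA_K$ be the space of vector-valued $A$ supported in $\abs k\le K$ and satisfying $k\cdot A(k)=0$, with norm
$$
 \norm A_K=\norm A_*+K^{-1/3}\norm A_Z+\inf_{A=\omega+z}\bigl(\norm\omega_{\Omega_K}+\norm z_{\cR}\bigr).
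$$
Since $\norm A_{L^1}\lesssim K\norm A_Z$, we have
\begin{equation}\label{Crude}
 K^{-1/3}\norm A_Z\le\norm A_K\lesssim K^{3/2}\norm A_Z.
\end{equation}
Finally, $G_K$ denotes any operator of the form
$$
 G_KJ(k)=m(k)\,k\times J(k),\qquad\abs{m(k)}\le1_{\abs k\le K}w(k)^{-2}.
$$

\begin{theorem}\label{Key}
For $K\ge2$ and $\varepsilon>0$,
\begin{equation}\label{KeyA}
 \norm{G_KJ}_K\le C_\varepsilon K^\varepsilon\norm J_{\cJ}.
\end{equation}
If $K,K'\lesssim\Lambda$, $A\in\cA_K$, $A'\in\cA_{K'}$, $\norm u_X\le1$ and $\psi\in\cT$, then
\begin{gather}
 \label{KeyB}\abs{\ang{A*u*\psi,A'}}\lap\norm A_K\norm{A'}_{K'},\\
 \label{KeyC}\norm{G_{K'}(A*u*\psi)}_{K'}\lap\norm A_K.
\end{gather}
\end{theorem}

The proof uses two further lemmas.

\begin{lemma}\label{OmegaLemma}
If $\omega$ is an $\Omega_K$-atom, $\norm u_X\le1$ and $\psi\in\cT$, then $\norm\omega_*\lap1$ and $\norm{\omega*u*\psi}_{\cJ}\lap1$.
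\end{lemma}

\begin{proof}
We treat the second form of atom. The first is the case where $\gamma_2$ is the Dirac mass at the origin. By Lemma \ref{ReductionLemma} we need only pair $\omega$ with atoms of frequency at most $C_1K^2$.

For a wave atom, use
$$
 2p_1\cdot(p-q)=(p_1+p)^2-(p_1+q)^2-p^2+q^2.
$$
Since $p_1+p_2+p+q=0$, the first term contributes at most $\norm{\gamma_1*u}_X\norm{\gamma_2*v}_X$ and the third at most $\norm u_X\norm{\gamma_1*\gamma_2*v}_X$. The other two are symmetric to these. All are $\lap1$ by \eqref{M1}.

For a static atom, apply \eqref{M1} and \eqref{Basic} to $f(\xi)1_{0\le\tau-\abs\xi\le1}$. This shows that convolution with $\gamma_i^\flat$ has norm $\lap1$ on $L^2(\ang\xi d\xi)$. Let $\xi_1$ be the spatial part of $p_1$ and $\xi_3$ the argument of $f$. As $p_1\in\cC$, we have $\abs{p_1}\lesssim\ang{\xi_1+\xi_3}+\ang{\xi_3}$. For the first term we pair $\gamma_1^\flat*f$ with $\gamma_2^\flat*g$ in $L^2(\ang\xi d\xi)$, and for the second we pair $f$ with $\gamma_1^\flat*\gamma_2^\flat*g$.

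For the last assertion let $\abs\psi\le\h*v$, let $p,q$ be the arguments of $u,v$, and write
$$
 2p_1=\bigl[(p_1+p)-(p_2+q)\bigr]-\bigl[p-(p_1+p_2+q)\bigr].
$$
This expresses $\omega*u*\psi$ through two currents as in Lemma \ref{CutoffLemma}, built from the pairs $(\gamma_1*\abs u,\gamma_2*v)$ and $(\abs u,\gamma_1*\gamma_2*v)$. We conclude by \eqref{M1}.
\end{proof}

Call $A$ \emph{admissible} if $\norm A_Z\lap K^{1/3}$ and $A=\omega+z$ with $\norm\omega_{\Omega_K}+\norm z_{\cR}\lap1$.

\begin{lemma}\label{EasyLemma}
Let $J$ be a static atom, or let $\abs J\le W*v$ with $W,v\ge0$ and $\norm W_{L^2},\norm v_X\lap1$. Assume that $\abs{\ang{\omega,J}}\lap1$ for all $\Omega_K$-atoms $\omega$. Then $G_KJ$ is admissible.
\end{lemma}

\begin{proof}
All functions below are restricted to $\abs k\le K$. We claim that
$$
 \norm{d^{-1}J}_Z\lap K^{1/3},\qquad\norm{w^{-2}J}_\Gamma\lap1,\qquad\norm{\ang k^{-1}J}_{\cR}\lap1.
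$$
If $\abs J\le W*v$, the first two bounds are \eqref{M4}. For a static atom they follow by integrating in $\tau$, which gives $\norm{1_{\ang k\sim L}w^{-2}J}_X\lap L^{-1/2}$. By \eqref{Basic}, the third holds if $\ang k^{-1}\abs J$ has a majorant whose inverse Fourier transform has $L^3$ norm $\lap1$. This follows from $W^{1,3/2}(\R^3)\subset L^3$ if $\abs J\le W*v$, and from $H^{1/2}(\R^3)\subset L^3$ for a static atom.

Since $\abs{G_KJ}\lesssim d^{-1}\abs J$, the $Z$ bound holds. If $k\notin\cC$ or $\abs k\le1$, then $\abs{G_KJ}\lesssim\ang k^{-1}\abs J$. For the remaining $k$, \eqref{Cross} gives
$$
 G_KJ=k\chi+O\bigl(w^{-2}\abs{k\cdot J}+\ang k^{-1}\abs J\bigr),\qquad\abs\chi\lesssim w^{-2}\abs J.
$$
The term $k\chi$ has $\Omega_K$ norm $\lap1$. The hypothesis, applied to atoms of the first form, says that $\norm{1_{\cC}w^{-2}k\cdot J}_{\Gamma'}\lap1$. So the error has $\cR$ norm $\lap1$ by \eqref{M3}.
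\end{proof}

\subsection{Proof of \eqref{KeyA} for the norm $\norm{\cdot}_*$}

Take $\Lambda=K$, and let $J,J'$ be atoms as in Lemma \ref{ReductionLemma}. We must bound $\int_{\abs k\le K}w^{-2}\abs{\det(k,J,J')}\,dk$. For a wave atom we use
$$
 2u(p)v(q)\le\frac{(wu)(p)^2}{w(k-p)^2}+\frac{(wv)(q)^2}{w(k-q)^2},
$$
together with $k\times(p-q)=\mp2k\times(k-a)$ for $a=p$ and $a=q$, respectively. For a static atom the same argument gives
$$
 2(f*g)(\xi)\le\int\frac{\ang y(f(y)^2+g(y)^2)}{\ang{\xi-y}}\,dy.
$$
Thus the integral is bounded by a superposition, with bounded total mass, of the integrals in \eqref{Log1} and \eqref{Log2}. Hence $\norm{G_KJ}_*\lap1$.

\subsection{Proof of \eqref{KeyA}: The decomposition}

We must show that $G_KJ$ is admissible. For static atoms this follows from Lemmas \ref{OmegaLemma} and \ref{EasyLemma}. For a wave atom as in Lemma \ref{ReductionLemma},
$$
 G_KJ(k)=\int_{p+q=k}m(p,q)\frac{n}{w(k)^2}\,u(p)v(q)\,dp,\qquad n=p\times q=p\times k,
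$$
with a new bounded symbol $m$. By symmetry we restrict to $\abs q\le\abs p$. At a logarithmic cost we also restrict to
$$
 \ang p\sim N,\qquad\ang q\sim M,\qquad\ang k\sim L,\qquad1+\dist(q,\R p)\sim\nu.
$$
Since $\dist(q,\R p)=\dist(k,\R p)$, we have $\nu\lesssim\min(M,L)$. Also $N\sim\max(M,L)$ and $\abs n\lesssim\abs p\nu$. Put
$$
 \Theta=w(p)^2+w(q)^2+w(k)^2,
$$
so that all Minkowski products of $p,q,k$ are $O(\Theta)$.

Any part of $n$ which is $O(\Theta)$ contributes
$$
 O\bigl(u*v+w^{-2}((w^2u)*v)+w^{-2}(u*(w^2v))\bigr).
$$
This has $\cR$ and $Z$ norms $\lap1$, by \eqref{Basic}, \eqref{M2} and \eqref{M3}, so such parts can be discarded. As $\abs n\lesssim N^2$, we may in particular assume $w(p)\ll N$. Then $p\in\cC$, and its time component $\tau_p$ has size $N$.

For $y=q$ or $y=k$ the vector $y'=y-(\tau_y/\tau_p)p$ is purely spatial, so $\dist(y,\R p)^2\le\abs{y'}^2=-(y')^2$. Expanding the Minkowski square gives
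\begin{equation}\label{Geometry}
 \nu^2\lesssim w(q)^2+\frac MN\Theta,\qquad\nu^2\lesssim w(k)^2+\frac LN\Theta.
\end{equation}
Applying \eqref{Cross} to $p\times n$ and to $k\times n$, we find scalars $\lambda_1,\lambda_2$ with
\begin{align}
 \label{n1}n&=\lambda_1p+O(\Theta),&\abs{\lambda_1}&\lesssim\nu,\\
 \label{n2}n&=\lambda_2k+O\bigl(\Theta+w(k)^2N/\abs k\bigr),&\abs{\lambda_2}&\lesssim N\nu/\abs k.
\end{align}

Partition the unit sphere of $\R^3$ into caps $\kappa$ of size $\sim\nu/M$, with axes $\ell_\kappa$. Let $u_\kappa$ be the restriction of $u$ to $p\in\cC$, $\ang p\sim N$, $p/\abs p\in\kappa$. For such $p$,
$$
 \dist(p,\ell_\kappa)\lesssim\nu N/M,\qquad\dist(q,\ell_\kappa)\lesssim\nu.
$$
Let $v_\kappa$ be the restriction of $v$ to the latter tube and to $\ang q\sim M$. These sets have bounded overlap, so $\sum_\kappa\norm{u_\kappa}_X\norm{v_\kappa}_X\lesssim1$. Note that a tube about $\ell_\kappa$ lies in a slab of the same width. Let $c_0>0$ be a small absolute constant.

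\emph{Case 1: $w(k)^2\ge c_0\nu^2(N/M)^{1/2}$.} We use \eqref{n1}. Since
$$
 \abs{\lambda_1}w(k)^{-2}\lesssim(\nu N/M)^{-1/2}\nu^{-1/2},
$$
the contribution of $\lambda_1p$ and $(u_\kappa,v_\kappa)$ is an $\Omega_K$-atom with coefficient $\lesssim\norm{u_\kappa}_X\norm{v_\kappa}_X$. For the $Z$ norm, note that $w(k)^2\gtrsim\nu^{3/2}L^{1/4}$. The function $v_\kappa^\flat$ is supported in a rectangle of size $\lesssim M\times\nu$, which we cut into pieces of length $L$ if $L<M$. By Young's inequality, Cauchy-Schwarz over the pieces, and \eqref{Basic}, the $Z$ norm is
$$
 \lap\frac{N\nu}{\nu^{3/2}L^{1/4}}\cdot\frac{(\nu\min(M,L))^{1/2}}{(NM)^{1/2}}\sim L^{1/4}.
$$

\emph{Case 2: $w(k)^2<c_0\nu^2(N/M)^{1/2}$.} Since $\nu^2(N/M)^{1/2}\lesssim L^2$, we have $w(k)\ll L$. So $k\in\cC$ and $\abs k\sim L$. We use \eqref{n2}, whose main term contributes $k\chi$ with $\chi$ scalar.

Suppose first that $L\sim N$. Then the error in \eqref{n2} is $O(\Theta)$. In the first inequality of \eqref{Geometry} the term $(M/N)w(k)^2$ can be absorbed on the left, so $\abs{\lambda_2}\lesssim\nu\lesssim w(p)+w(q)$. Thus
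$$
 \abs\chi\lesssim w^{-2}\bigl((wu)*v+u*(wv)\bigr),
$$
and $k\chi$ is admissible by \eqref{M4}.

Suppose finally that $L\ll N$, so that $M\sim N$. Now $w(k)^2$ can be absorbed in the second inequality of \eqref{Geometry}, and we get $N\nu^2/L\lesssim w(p)^2+w(q)^2$. Hence the error in \eqref{n2} is again $O(\Theta)$, and $\abs{\lambda_2}\lesssim\nu^{-1}(w(p)^2+w(q)^2)$. The part $\chi_\kappa$ coming from $(u_\kappa,v_\kappa)$ is supported in a slab of width $\sim\nu$. By \eqref{M2},
$$
 \norm{\chi_\kappa}_X\lap\nu^{-1/2}\norm{u_\kappa}_X\norm{v_\kappa}_X.
$$
Therefore $\norm\chi_\Gamma\lap1$. Since $\nu\gtrsim w(k)\gtrsim L^{1/2}$, \eqref{Basic} gives $\norm{k\chi}_Z\lap(L/\nu)^{1/2}\lesssim L^{1/4}$. This proves \eqref{KeyA}.

\subsection{Proof of \eqref{KeyB} and \eqref{KeyC}}

Normalize $A$ and $A'$, and choose decompositions $A=\omega+z$, $A'=\omega'+z'$ with bounded norms. By Lemma \ref{OmegaLemma}, $\omega*u*\psi$ has $\cJ$ norm $\lap1$. Its contribution to \eqref{KeyB} is therefore bounded using $\norm{A'}_*$, and its contribution to \eqref{KeyC} using \eqref{KeyA}.

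Now let $J=z*u*\psi$. Lemma \ref{OmegaLemma} gives $\norm z_*\le\norm A_*+\norm\omega_*\lap1$, and so
$$
 \abs{\ang{J,\omega'}}=\abs{\ang{z,\omega'*u*\psi}}\lap\norm{\omega'}_{\Omega_{K'}},\qquad\abs{\ang{J,z'}}=\abs{\ang{z*u,z'*\psi}}\lap\norm{z'}_{\cR}.
$$
This proves \eqref{KeyB}. The first of these bounds holds for all $\omega'\in\Omega_{K'}$, and $\abs J\le W*v$ with $W=\h*\abs z*\abs u$, $\norm W_{L^2}\lap1$. Hence $G_{K'}J$ is admissible by Lemma \ref{EasyLemma}. Finally, for $J'\in\cJ$ we have $\ang{G_{K'}J,J'}=\ang{J,\widetilde G_{K'}J'}$, where $\widetilde G_{K'}$ is an operator of the same type. By \eqref{KeyA} and the two bounds above, this is $\lap\norm{J'}_{\cJ}$. So $\norm{G_{K'}J}_*\lap1$, and Theorem \ref{Key} is proved.

\section{Local well-posedness for small data}\label{LWP}

Here we prove Theorem \ref{Thm4}. Let $0<c\le1/100$ be an absolute constant, to be fixed in Section \ref{PotentialSection}, and set
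$$
 \eta=c\delta/10,\qquad\beta_0=\delta-\eta,\qquad\beta_1=\delta-\eta/2,\qquad s_1=\tfrac12+\beta_1.
$$
For a function $\phi$ on space-time and $K=2,4,8,\dots$, let $\phi_K$ be the restriction of its Fourier transform to $K/2\le\ang k<K$. Define
\begin{align*}
 \norm\phi_{\cX}&=\norm{\ang p^\delta d^\eta w\,\widehat\phi}_{L^2}+\norm{\ang\xi^{s-1}\ang p\,\widehat\phi}_Z,\\
 \norm F_{\cY}&=\norm{\ang p^\delta d^\eta w^{-1}\widehat F}_{L^2}+\norm{\ang\xi^{s-1}d^{-1}\widehat F}_Z,\\
 \norm A_{\cA^\beta}&=\sup_KK^\beta\norm{A_K}_K.
\end{align*}
The $Z$ terms play the same role as the auxiliary norms in \cite{GTV}. They ensure that $\phi[\cdot]\in C_b(\R;\cH^s)$ for $\phi\in\cX$. Products are defined by summing over dyadic pieces.

Let $\zeta\in C_c^\infty(-3,3)$ be real and equal to one on $[-2,2]$. Put $S(t)=\sin(t\abs\nabla)/\abs\nabla$, $\zeta_+(t)=1_{t>0}\zeta(t/2)$, and
$$
 \cI F(t)=\int\zeta(t-t')S(t-t')\bigl(\zeta_+(t')-1_{t'>t}\bigr)F(t')\,dt'.
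$$
For $\abs t<1$ this is the Duhamel integral $\int_0^tS(t-t')F(t')\,dt'$. We have
\begin{equation}\label{Duhamel}
 \widehat{\cI F}=m_1\widehat F+m_0\,(\widehat{\zeta_+}*_\tau\widehat F),\qquad\abs{m_1}\lesssim w^{-2},\quad\abs{m_0}\lesssim w^{-2}d^{-10},
\end{equation}
and $\abs{\widehat{\zeta_+}(\sigma)}\lesssim\ang\sigma^{-1}$. Indeed, up to constants $m_0$ and $m_1$ are the transforms of $\zeta S$ and $1_{t<0}\zeta S$. The latter is $O(\ang\xi^{-1})$, and applying $\square$ shows that $p^2m_1$ is bounded. Since $d(\tau',\xi)\lesssim d(\tau,\xi)\ang{\tau-\tau'}$, the convolution in \eqref{Duhamel} is $\lesssim d\cdot(d^{-1}\widehat F)^\flat$. It follows that
\begin{equation}\label{Linear}
 \norm{\cI F}_{\cX}\lesssim\norm F_{\cY},\qquad\norm{\zeta(\partial_tS\phi_0+S\phi_1)}_{\cX}\lesssim\norm{(\phi_0,\phi_1)}_{\cH^s}.
\end{equation}

We solve \eqref{Waves} in the form
\begin{gather}
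 \label{AEq}A=A^{(1)}+\mathsf TA,\qquad A^{(1)}=-\curl\bigl(\zeta Sb+2\cI\im(\overline\phi\,\partial\phi)\bigr),\qquad\mathsf TA=2\curl\cI(A\abs\phi^2),\\
 \label{PhiEq}\phi=\zeta(\partial_tS\phi_0+S\phi_1)+\cI\bigl(2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi-\phi V'(\abs\phi^2)\bigr).
\end{gather}
The required estimates, each of which holds in its multilinear form, are
\begin{gather}
 \label{NonlinearA}
 \norm{A^{(1)}}_{\cA^{\beta_1}}\lesssim\norm b_{\cD}+\norm\phi_{\cX}^2,\qquad\norm{\mathsf T^nA}_{\cA^{\beta_0}}\le(C\norm\phi_{\cX})^{2n}\norm A_{\cA^{\beta_1}},\\
 \label{NonlinearB}
 \begin{gathered}
 \norm{A^\mu\partial_\mu\phi}_{\cY}\lesssim\norm A_{\cA^{\beta_0}}\norm\phi_{\cX},\qquad\norm{A^\mu A_\mu\phi}_{\cY}\lesssim\norm A_{\cA^{\beta_0}}^2\norm\phi_{\cX},\\
 \norm{\abs\phi^{2j}\phi}_{\cY}\lesssim\norm\phi_{\cX}^{2j+1}\quad(j=0,1,2),
 \end{gathered}\\
 \label{Embedding}
 \norm A_{C_b(\R;\cM)}\lesssim\norm A_{\cA^{\beta_0}}.
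\end{gather}
In the proofs all norms on the right are normalized to one. The largest input frequency is denoted by $\Lambda$. Any bound by a negative power of $\Lambda$ can be summed over the dyadic parameters that are $\lesssim\Lambda$.

\subsection{Proof of \eqref{NonlinearA}}\label{PotentialSection}

We have $\ang k^{\beta_1}\abs{m_0}\lesssim w^{-2}\ang\xi^{\beta_1}$, and $\ang\xi^{\beta_1}\widehat b$ has $\cJ$ norm $\lesssim\norm b_{\cD}$. So \eqref{KeyA} bounds the first term in $A^{(1)}$.

The transform of $\im(\overline\phi\,\partial\phi)$ has the symbol $p-q$ of a wave atom. By \eqref{Duhamel}, Lemma \ref{CutoffLemma} and \eqref{KeyA}, two dyadic pieces of $\phi$ contribute $\lap(1+K/\Lambda)^{-5}\Lambda^{-\delta}$ to $\norm{A^{(1)}_K}_K$. Here we used that for $K\gg\Lambda$ only the term with $m_0$ is present, and then $d\sim K$. Since $\beta_1<\delta$, the first estimate follows.

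In the same way, \eqref{KeyC} shows that $A_{K_0}$ and two pieces of $\phi$, the larger of frequency $K_1$, contribute
\begin{equation}\label{Piece}
 \lap(1+K/\Lambda)^{-5}K_1^{-\delta}\norm{A_{K_0}}_{K_0},\qquad\Lambda=\max(K_0,K_1),
\end{equation}
to $\norm{(\mathsf TA)_K}_K$. Write $\mathsf T=\mathsf T_{\mathrm{lo}}+\mathsf T_{\mathrm{hi}}$, where $\mathsf T_{\mathrm{lo}}$ collects the terms with $K_1<K_0^c$ and $K_0^{1-c}\le K\le K_0^{1+c}$. Then
\begin{equation}\label{HiLo}
 \mathsf T_{\mathrm{lo}}:\cA^\beta\to\cA^{\beta-\varepsilon}\quad(0<\varepsilon<\beta<1),\qquad\mathsf T_{\mathrm{hi}}:\cA^{\beta_0}\to\cA^{\delta-\eta/4}.
\end{equation}
The first statement is immediate from \eqref{Piece}. For the second, multiply \eqref{Piece} by $K^{\delta-\eta/4}$. The result is $\lap\Lambda^{-\eta/4}$ if $K_1\ge K_0$. It is $\lap\Lambda^{\eta-c\delta/2}$ if $K_0^c\le K_1<K_0$, or if $K_1<K_0^c$ and $K\notin[K_0^{1-c},K_0^{1+c}]$.

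The operator $\mathsf T_{\mathrm{lo}}$ may lose regularity, but its cube is smoothing, because $(k\times)^3=-k^2\,k\times$. To see this, apply $\mathsf T_{\mathrm{lo}}^3$ to a piece of frequency $\ang{k_0}\sim K$. The successive frequencies are
$$
 k_j=k_{j-1}+r_j+\sigma_je_0,\qquad\ang{k_j}=K^{1+O(c)},\qquad\abs{r_j}\lesssim K^{O(c)}\qquad(j=1,2,3).
$$
Here $\sigma_j$ is integrated against a measure dominated by $C\h$, and $r_j$ against a function of $L^1$ norm $\lesssim K^{O(c)}$. Replacing $k_2$ and $k_3$ by $k_1$ in the numerator and estimating the differences, we obtain for any vector $a$
$$
 \frac{\abs{k_3\times(k_2\times(k_1\times a))}}{w(k_1)^2w(k_2)^2w(k_3)^2}\lesssim K^{-1+O(c)}\Bigl(1+\frac{\abs{\sigma_2}}{d(k_2)}+\frac{\abs{\sigma_3}}{d(k_3)}\Bigr)\abs a.
$$
Integration in $\sigma_3,\sigma_2,\sigma_1$, in that order, costs only powers of $\log K$. By Young's inequality, $\mathsf T_{\mathrm{lo}}^3$ thus gains $K^{-1+O(c)}$ in the $Z$ norm, and $\mathsf T_{\mathrm{lo}}^9$ gains $K^{-3+O(c)}$. Passing to and from the $Z$ norm by \eqref{Crude} costs $K^{11/6+O(c)}$. We fix $c$ so small that a negative power of $K$ remains. Then $\mathsf T_{\mathrm{lo}}^9$ is bounded on $\cA^{\beta_1}$.

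Every other word of length nine in $\mathsf T_{\mathrm{lo}}$ and $\mathsf T_{\mathrm{hi}}$ is bounded on $\cA^{\beta_1}$, by \eqref{HiLo} with $\varepsilon=\eta/100$. Hence so is $\mathsf T^9$. Also $\mathsf T^j:\cA^{\beta_1}\to\cA^{\beta_0}$ for $j\le8$. This proves \eqref{NonlinearA}.

\subsection{Proof of \eqref{NonlinearB} for $A^\mu\partial_\mu\phi$}

By duality, to estimate $\norm F_{\cY}$ it suffices to bound $\int\widehat F(-q)\psi(q)\,dq$ for $\psi$ of the two types
$$
 \abs\psi\le\ang q^\delta d^\eta v,\quad\norm v_X\le1;\qquad\abs\psi\le1_{\R^3\setminus\cC}\ang\xi^\delta d^{-1}f(\xi),\quad\norm{\ang\xi^{1/2}f}_{L^2}\le1.
$$
Indeed, the restriction of $\ang\xi^\delta d^{-1}f$ to $\cC$ is a bounded multiple of a function of the first type. Let $\psi_{K_0}$ be the restriction of $\psi$ to the dyadic shell $K_0\lesssim\Lambda$. For both types,
\begin{equation}\label{Test}
 \psi_{K_0}\in CK_0^{\delta+\eta}\cT,\qquad\norm{\psi_{K_0}}_{L^2}\lesssim K_0^{\delta+\eta-1/2}.
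\end{equation}
For the second type one takes $v=f(\xi)1_{0\le\tau-\abs\xi\le1}1_{\abs\xi\le K_0}$ in the definition of $\cT$.

Consider
$$
 I=\int_{k+p+q=0}\bigl(A_{K_1}(k)\cdot p\bigr)\phi_{K_2}(p)\psi_{K_0}(q).
$$
By the Lorenz condition we may replace $p$ by $(p-q)/2$. Lemma \ref{CutoffLemma} and \eqref{Test} then give
$$
 \abs I\lap K_0^{\delta+\eta}K_1^{\eta-\delta}K_2^{-\delta}\lesssim\Lambda^{2\eta}\min(K_1,K_2)^{-\delta}.
$$
This suffices if $\min(K_1,K_2)\ge\Lambda^c$ or $\Lambda\lesssim1$. In the remaining cases $K_0\sim\Lambda$.

If $K_2<\Lambda^c$, Young's inequality gives
$$
 \abs I\lesssim\norm{A_{K_1}}_Z\,K_2\norm{\phi_{K_2}}_{L^1_\xi L^2_\tau}\norm{\psi_{K_0}}_{L^2}\lesssim\Lambda^{2c+2\eta-1/6}.
$$
Let $K_1<\Lambda^c$. For $\psi$ of the first type we use $\ang q^\delta d(q)^\eta\lesssim K_1^\eta\ang p^\delta d(p)^\eta$. The definition of $\norm\cdot_*$ gives, with no loss in $\Lambda$,
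$$
 \abs I\lesssim K_1^{2\eta-\delta}\norm{\ang p^\delta d^\eta\phi_{K_2}}_X\norm{1_{\ang q\sim K_2}v}_X.
$$
We sum in $K_1$ directly and in $K_2$ by Cauchy-Schwarz. For $\psi$ of the second type we have $d(p)\sim\Lambda$, so $\abs p\lesssim w(p)$. By \eqref{L1},
$$
 \abs I\lesssim\norm{A_{K_1}}_{L^1}\norm{\phi_{K_2}}_X\norm{\psi_{K_0}}_{L^2}\lesssim\Lambda^{c+\eta-1/2}.
$$

\subsection{Proof of \eqref{NonlinearB} for $A^\mu A_\mu\phi$ and $\abs\phi^{2j}\phi$}

The case $j=0$ is trivial. In the other cases let $K'$ be the second largest input frequency. The pairing of the dyadic pieces with $\psi_{K_0}$ is $\lap\Lambda^{3\eta}(K')^{-\delta}$. For $A^\mu A_\mu\phi$ this is \eqref{KeyB}. For $\abs\phi^{2j}\phi$ it follows by applying H\"older's inequality to the inverse transforms of nonnegative majorants, since $\norm{\mathcal F^{-1}u}_{L^r}\lap\norm u_X$ for $2\le r\le6$. This suffices if $K'\ge\Lambda^c$ or $\Lambda\lesssim1$.

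Otherwise $K_0\sim\Lambda$ and we use Young's inequality. If the high frequency input is a piece of $\phi$, we put it in $L^2$ and the others in $L^1$, which gives $\Lambda^{6c+\eta-1}$. If it is a piece of $A$, we put it in $Z$, the other piece of $A$ in $L^1$, and $\phi$ in $L^1_\xi L^2_\tau$. This gives $\Lambda^{2c+2\eta-1/6}$.

\subsection{Proof of \eqref{Embedding}}

Let $a(t)$ be the function whose space-time transform is $A_K$. It is continuous in $t$ with values in $\cM$, so it suffices to bound $\norm{a(t)}_{\cM}$ by a negative power of $K$. By \eqref{L1} the Besov norm is $\lesssim K^{\delta/2-\beta_0}$.

Let $g_1,g_2$ have spatial frequencies $\ang\xi\sim N_1,N_2$ and unit norm in $H^s$ and $H^{1-s}$, respectively. Pairing $A_K$ with a static atom gives
$$
 \Bigl\lvert\int a(t)g_1g_2\,dx\Bigr\rvert\lesssim K^{\eta-\delta}(N_2/N_1)^\delta.
$$
The terms with $N_2\lesssim N_1$ are summed by Schur's test. If $N_2\gg N_1$ then $N_2\lesssim K$, so there are $O(\log^2K)$ terms. Those with $N_2/N_1\le K^{1-c}$ are $\lesssim K^{\eta-c\delta}$. For the others $N_1\lesssim K^c$ and $N_2\ge K^{1-c}$, and the integral is
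$$
 \lesssim\norm{A_K}_Z\norm{g_1}_{L^\infty}\norm{g_2}_{L^2}\lesssim K^{1/3+\eta-\delta}(N_1/N_2)^{1-s}\lesssim K^{c+\eta-1/6}.
$$

\subsection{Conclusion of the proof}

By \eqref{NonlinearA}, for small $\phi\in\cX$ the series
$$
 A(\phi,b)=\sum_{n\ge0}\mathsf T^nA^{(1)}
$$
converges in $\cA^{\beta_0}$. Its sum is real, and it solves \eqref{AEq} by \eqref{HiLo}. As a convergent series of bounded multilinear maps it is real analytic in $(\phi,b)$, and near the origin
$$
 \norm{A(\phi,b)-A(\phi',b')}_{\cA^{\beta_0}}\lesssim\norm{\phi-\phi'}_{\cX}+\norm{b-b'}_{\cD}.
$$
Insert $A(\phi,b)$ in \eqref{PhiEq}. By \eqref{Linear} and \eqref{NonlinearB}, the right side is a contraction on a ball of radius $C\varepsilon_0$ in $\cX$ if $\varepsilon_0$ is small. The fixed point depends smoothly on the data in $\cD\times\cH^s$. It satisfies $\norm\phi_{\cX}\lesssim\norm{\phi[0]}_{\cH^s}$ and
$$
 \norm{\phi-\phi'}_{\cX}\lesssim\norm{\phi[0]-\phi'[0]}_{\cH^s}+\norm\phi_{\cX}\norm{b-b'}_{\cD}.
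$$
With \eqref{Embedding} this gives the estimates in Theorem \ref{Thm4}.

Finally, let the data be in $C_c^\infty$. Their spatial translates depend smoothly on the translation parameter in $\cD\times\cH^s$, and the construction commutes with translations. Hence all spatial derivatives of $\phi$ lie in $\cX$, and all those of $A$ lie in $\cA^{\beta_0}$. By \eqref{L1} and the definition of $\cX$, the functions $\ang\xi^n\widehat A$ and $\ang\xi^n\ang p\widehat\phi$ are integrable for every $n$. So the dyadic sums defining the nonlinear terms converge to the pointwise products. Setting $B=\zeta Sb+\cI J$, we obtain a solution of \eqref{Waves} for $\abs t<1$, and the equations give smoothness in $t$. This proves Theorem \ref{Thm4}, and with it Theorems \ref{Thm1} and \ref{Thm2}.

\begin{thebibliography}{99}

\bibitem{B} N. Bournaveas, \emph{Low regularity solutions of the Chern-Simons-Higgs equations in the Lorentz gauge}, Electron. J. Differential Equations (2009), no. 114.

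\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. \textbf{7} (1973), 345--356.

\bibitem{CC} D. Chae and K. Choe, \emph{Global existence in the Cauchy problem of the relativistic Chern-Simons-Higgs theory}, Nonlinearity \textbf{15} (2002), 747--758.

\bibitem{CH} Y. Cho and S. Hong, \emph{Almost critical regularity of non-abelian Chern-Simons-Higgs system in the Lorenz gauge}, arXiv:2002.04154.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

\bibitem{DFS} P. D'Ancona, D. Foschi and S. Selberg, \emph{Null structure and almost optimal local well-posedness of the Maxwell-Dirac system}, Amer. J. Math. \textbf{132} (2010), 771--839.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

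\bibitem{HKLZ} S. He, C.-K. Kuo, Z. Li and Y.-Q. Zhang, \emph{All-loop four-point Aharony-Bergman-Jafferis-Maldacena amplitudes from dimensional reduction of the amplituhedron}, arXiv:2204.08297.

\bibitem{HKP} J. Hong, Y. Kim and P. Y. Pac, \emph{Multivortex solutions of the abelian Chern-Simons-Higgs theory}, Phys. Rev. Lett. \textbf{64} (1990), 2230--2233.

\bibitem{H} H. Huh, \emph{Local and global solutions of the Chern-Simons-Higgs system}, J. Funct. Anal. \textbf{242} (2007), 526--549.

\bibitem{HO} H. Huh and S.-J. Oh, \emph{Low regularity solutions to the Chern-Simons-Dirac and the Chern-Simons-Higgs equations in the Lorenz gauge}, arXiv:1209.3841.

\bibitem{JW} R. Jackiw and E. J. Weinberg, \emph{Self-dual Chern-Simons vortices}, Phys. Rev. Lett. \textbf{64} (1990), 2234--2237.

\bibitem{KM} S. Klainerman and M. Machedon, \emph{Smoothing estimates for null forms and applications}, Duke Math. J. \textbf{81} (1995), 99--133.

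\bibitem{KS} S. Klainerman and S. Selberg, \emph{Remark on the optimal regularity for equations of wave maps type}, Comm. Partial Differential Equations \textbf{22} (1997), 901--918.

\bibitem{MS} M. Machedon and J. Sterbenz, \emph{Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. \textbf{17} (2004), 297--359.

\bibitem{O} S.-J. Oh, \emph{Finite energy global well-posedness of the Chern-Simons-Higgs equations in the Coulomb gauge}, arXiv:1310.3955.

\bibitem{P} H. Pecher, \emph{The Chern-Simons-Higgs and the Chern-Simons-Dirac equations in Fourier-Lebesgue spaces}, arXiv:1811.08791.

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Global well-posedness of the Chern-Simons-Higgs equations with finite energy}, arXiv:1201.0975.

\bibitem{S} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

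\end{thebibliography}

\end{document}
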